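# Finite-volume hyperbolic Coxeter $n$-polytopes with $n+3$ facets: the classification for all $n\ge 10$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Zheng classified the finite-volume hyperbolic Coxeter $n$-polytopes with $n+3$ facets for $n=4$. We classify them for every $n\ge10$: there are exactly twenty. This settles six of the ten dimensions in which the problem was open. The proof uses no computer.

## 1. Known results and the new theorem

The following is known about finite-volume Coxeter polytopes in $\mathbb H^n$, $n\ge4$, with $n+3$ facets.

- For $n=4$ there are 331 (Ma–Zheng [MZ]).
- For $n=5$ there are 141 (Guo–Ma–Zang–Zheng [GMZZ], 2026).
- There is one for $n=16$ and there are none for $n\ge17$ (Tumarkin [T1]).
- Three subclasses have been treated in all dimensions: compact polytopes (Esselmann [E], Tumarkin [T2]), pyramids [T1], and polytopes with exactly one non-simple vertex (Roberts [R], corrected for $n=4$ in [MZ]).

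The classification was thus open for $6\le n\le15$. We complete it for $10\le n\le 15$, with no assumption on the combinatorial type. The dimensions $6\le n\le 9$ remain open.

We identify the nodes of a Coxeter diagram with the outward normals of the facets, scaled so that $(u,u)=2$. The *weight* $[u,v]=-(u,v)$ is $2\cos(\pi/m)$ for an edge labelled $m$, is $2$ for the label $\infty$, and exceeds $2$ for a dotted edge. An edge of weight $1$ is *simple*.

In Table 1, a word lists the labels of the consecutive edges of a cycle, and $3^k$ denotes $k$ simple edges. A bullet marks a node of the cycle to which one further node is attached by a simple edge.

**Table 1.**

| Name | $n$ | Diagram | Cusp types |
|---|---|---|---|
| $P_{10}$ | 10 | $\bullet\,3^5\,4\,4\,\infty\,\infty\,3^3$ | $\tilde E_8\tilde A_1,\ \tilde B_8\tilde A_1,\ \tilde E_7\tilde C_2$ |
| $P'_{10}$ | 10 | $\bullet\,3^5\,4\,3\,\infty\,\infty\,4\,3^2$ | $\tilde E_8\tilde A_1,\ \tilde B_8\tilde A_1,\ \tilde B_5\tilde F_4,\ \tilde C_9$ |
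| $Q_q$ | 10 | $\bullet\,3^6\,6\,\infty\,d\,3^3$, with a chord | $\tilde E_8\tilde A_1,\ \tilde E_7\tilde G_2$; also $\tilde B_9$ if $q=\sqrt2$ |
| $P_{11}$ | 11 | $\bullet\,3^5\,4\,3\,4\,4\,4\,3^3$ | $\tilde E_8\tilde C_2,\ \tilde B_8\tilde C_2,\ \tilde E_7\tilde C_3,\ \tilde B_6\tilde F_4,\ \tilde C_{10}$ |
| $P_{12}$ | 12 | $\bullet\,3^7\,4\,3\,4\,\infty\,3^3$ | $\tilde E_8\tilde C_3,\ \tilde E_7\tilde F_4,\ \tilde B_{10}\tilde A_1$ |
| $P_{13}$ | 13 | $\bullet\,3^5\,4\,3^3\,4\,3^5$ | $\tilde E_8\tilde F_4,\ \tilde B_8\tilde F_4,\ \tilde E_7\tilde C_5,\ \tilde C_{12}$ |
| $P_{14}$ | 14 | $\bullet\,3^8\bullet3^2\,4\,\infty\,4\,3^2$ | $\tilde E_8\tilde B_5,\ \tilde D_{12}\tilde A_1,\ \tilde B_{13}$ |
| $P_{15}$ | 15 | $\bullet\,3^8\bullet3^3\,4\,4\,3^3$ | $\tilde E_8\tilde B_6,\ \tilde E_7\tilde E_7,\ \tilde D_{12}\tilde C_2,\ \tilde B_{14}$ |
| $P_{16}$ | 16 | $\bullet\,3^{10}\bullet3^3\,\infty\,3^3$ | $\tilde E_8\tilde E_7,\ \tilde D_{14}\tilde A_1$ |

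In $Q_q$ we have $q\in\{0,1,\sqrt2\}$. The edge $d$ is dotted of weight $2(\sqrt3+q)$, and a chord of weight $q$ joins the ends of the subpath $6\,\infty$.

Two more families are built on $\tilde E_8$. Let $a_0$ be the end of its long leg.

- **Six diagrams $R_{q,s}=R_{s,q}$** ($n=10$), where $q,s\in\{0,1,\sqrt2\}$. Add two non-adjacent nodes $x,y$, each joined simply to $a_0$. Add nodes $b,b'$ with
$$[b,b']=2,\quad [x,b']=q,\quad [y,b]=s,\quad [x,b]=s+2\sqrt2,\quad [y,b']=q+2\sqrt2 .$$
- **Three pyramids** ($n=11$). Add two copies of $\tilde A_1$ and a node $x$. Join $x$ simply to $a_0$ and to one or both nodes of each $\tilde A_1$.

**Theorem.** *For $n\ge10$, the finite-volume Coxeter polytopes in $\mathbb H^n$ with $n+3$ facets are, up to isometry, exactly these twenty. Their numbers are:*

| $n$ | 10 | 11 | 12 | 13 | 14 | 15 | 16 | $\ge17$ |
|---|---|---|---|---|---|---|---|---|
| number | 11 | 4 | 1 | 1 | 1 | 1 | 1 | 0 |

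In particular, none of them is simple, and each has a cusp with a component $\tilde E_8$.

What is new is the completeness of the list for $10\le n\le15$. We do not claim that the individual polytopes are new. For example, $P_{14}$ and $P_{15}$ are due to Vinberg [V1], $P_{16}$ and the pyramids are due to Tumarkin [T1], and [R] contains examples in dimension 10.

Our use of Gale diagrams follows [E, T1]. The main step is to compare the two components of a non-simple cusp by the numerical function $F_x$ defined below, which avoids enumerating combinatorial types.

## 2. Preliminaries

### Standard facts

A diagram is *elliptic* if its Gram matrix is positive definite. It is *affine* if it is connected, positive semidefinite and singular. A minimal non-elliptic diagram is *critical*; it is either affine or a *Lannér* diagram. A *quasi-Lannér* diagram is a connected, nondegenerate, indefinite, non-Lannér diagram whose proper subdiagrams are all semidefinite.

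We use the classical lists of these diagrams [H, Ch. 2 and §§6.8–6.9], in particular the following facts.

- A Lannér diagram has at most five nodes, is a tree or a cycle, and has a non-simple edge.
- A Lannér tree is a dotted edge, or has three nodes and a finite label $\ge5$, or has four or five nodes and a label $5$.
- A quasi-Lannér diagram has at most ten nodes. Those with at least seven nodes are obtained by attaching a node simply to the node $a_0$ (see Table 2) of one of
$$\tilde A_5,\tilde A_6,\tilde A_7,\qquad \tilde B_5,\dots,\tilde B_8,\qquad \tilde D_5,\dots,\tilde D_8,\qquad \tilde E_6,\tilde E_7,\tilde E_8. \tag{1}$$

Let $\Sigma\subset\mathbb R^{n,1}$ be the diagram of a finite-volume Coxeter polytope. Put
$$K=\{z:(z,e)\le0\text{ for all }e\in\Sigma\},\qquad S(z)=\{e\in\Sigma:(z,e)=0\}.$$
Every nonzero $z\in K$ is timelike or isotropic. By [V2, Theorems 3.1, 3.2]:

- The sets $S(z)$ with $z\in K$ timelike are exactly the elliptic subdiagrams.
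- If $z\in K$ is isotropic, $S(z)$ is an orthogonal union of affine diagrams of total rank $n-1$. With $k$ components it has $n-1+k$ nodes.

An affine subdiagram $M$ has a null vector $\delta_M$, a positive combination of its nodes. This is a nonzero isotropic vector of $K$, so $M$ is a component of $S(\delta_M)$.

### The function $F_x$

Let $A$ be affine and let $x\notin A$ be joined to $A$. For $a\in A$, let $F_x(a)$ be the squared length of the orthogonal projection of $x$ to the span of $A\setminus a$. Put $F_x^*=\max F_x$.

Then $x\cup(A\setminus a)$ is elliptic if and only if $F_x(a)<2$, and semidefinite if and only if $F_x(a)\le2$. We have $F_x(a)=c^{T}C^{-1}c$, where $C$ is the Gram matrix of $A\setminus a$ and $c$ lists the weights at $x$. The entries of $C^{-1}$ are nonnegative, so $F_x$ is monotone in the weights.

For a critical diagram $M$ and distinct $u,m\in M$, let $w(u,m)$ be the $(u,u)$ entry of the inverse Gram matrix of $M\setminus m$. Put $w(u,u)=0$ and $W(u)=\max_m w(u,m)$. If $u$ is the only neighbour of $x$ in $A$, then $F_x=[x,u]^2\,w(u,\cdot)$.

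**Table 2.** Nodes are $a_0,a_1,\dots$, and $\sim$ denotes a simple edge.

| Type | Shape | Coefficients of $\delta$ | $w(a_0,a_i)$, $i=0,1,\dots$ |
|---|---|---|---|
| $\tilde A_k$ | cycle | $1,\dots,1$ | $i(k+1-i)/(k+1)$ |
| $\tilde B_k$ | path $a_0a_2\dots a_k$, last label 4; $a_1\sim a_2$ | $1,1,2,\dots,2,\sqrt2$ | $0,1$, then $i/4$ |
| $\tilde C_k$ | path, first and last labels 4 | $1,\sqrt2,\dots,\sqrt2,1$ | $i/2$ |
| $\tilde D_k$ | path $a_0a_2\dots a_{k-1}$; $a_1\sim a_2$, $a_k\sim a_{k-2}$ | $1,1,2,\dots,2,1,1$ | $0,1$, then $i/4$ for $i\le k-2$, then $\frac k4,\frac k4$ |
| $\tilde E_6$ | path $a_0\dots a_4$; $a_2\sim a_5\sim a_6$ | $1,2,3,2,1,2,1$ | $0,\frac12,\frac23,\frac56,\frac43,\frac56,\frac43$ |
| $\tilde E_7$ | path $a_0\dots a_6$; $a_7\sim a_3$ | $1,2,3,4,3,2,1,2$ | $0,\frac12,\frac23,\frac34,\frac56,1,\frac32,\frac78$ |
| $\tilde E_8$ | path $a_0\dots a_7$; $a_8\sim a_5$ | $1,2,3,4,5,6,4,2,3$ | $0,\frac12,\frac23,\frac34,\frac45,\frac56,\frac78,1,\frac89$ |
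| $\tilde F_4$ | path, labels $3,3,4,3$ | $1,2,3,2\sqrt2,\sqrt2$ | $0,\frac12,\frac23,\frac34,1$ |
| $\tilde G_2$ | path, labels $3,6$ | $1,2,\sqrt3$ | $0,\frac12,\frac23$ |

A node is *special* if a diagram automorphism takes it to $a_0$. The pair $(A,x)$ is *standard* if $x$ is joined to $A$ by a single simple edge, ending at a special node. Let $\Lambda$ be the Lannér path with labels $3,3,3,5$.

**Lemma 1.**

(a) If $0<F_x(a)<1$, then $x$ is joined to $A\setminus a$ by one simple edge, at an end of a component of type $A_j$, and $F_x(a)=j/(j+1)$. No value of $F_x$ lies in $(1,\frac76)$.

(b) Let $M$ be critical with $3\le|M|\le5$. Then $W\ge\frac23$ on $M$.

- If $M$ is affine and $u$ is not special, then $W(u)\ge2$, except for the middle node of $\tilde C_2$ ($W=1$) and $a_3\in\tilde B_3$ ($W=\frac32$). In both exceptions the maximum is attained twice.
- If $M$ is Lannér and $|M|\ge4$, then $W(u)>\frac54$, with three exceptions: the first node of $\Lambda$ ($W=\frac45$); the nodes off the 4-edge in the cycle $(3,3,3,4)$ ($W=1$); and the node opposite the 4-edge in the cycle $(3,3,3,3,4)$ ($W=\frac65$). The other nodes of $\Lambda$ have $W\ge2$.

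(c) If $|A|\ge6$ and $F_x^*\le2$, then $(A,x)$ is standard with $A$ in (1), or is one of the following:

- $\tilde E_8$ with $[x,a_0]=\sqrt2$, denoted $\tilde E_8'$. Here $F_x$ is twice the row in Table 2.
- $\tilde E_8$ with $x\sim a_1$. Here $F_x(a_0)=F_x(a_7)=2$.
- $\tilde E_7$ with $x\sim a_0,a_6$. Here $F_x(a_7)=2$ and $F_x=\frac32$ elsewhere.

(d) $F_x^*<1$ holds only for $\tilde A_1$, with $F_x^*=\frac12$, and for standard $\tilde A_2$ and $\tilde G_2$, with $F_x^*=\frac23$.

*Proof.* The diagonal entries of the inverse Gram matrices are as follows:

- $i(j+1-i)/(j+1)$ for $A_j$;
- $1,\dots,j-1,\frac j2$ for $B_j$, and $1,\dots,j-2,\frac j4,\frac j4$ for $D_j$;
- $2/(4-c^2)$ for a single edge of weight $c$;
- at least $\frac43$, $\frac32$, $\frac95$ for $E_6$, $E_7$, $H_3$ respectively, and at least $2$ for $E_8,F_4,H_4$.

Contributions of different components add. Two neighbours of $x$ in one component create a cycle and give $F_x(a)\ge2$. This proves (a). Deleting one node from each diagram in the lists gives Table 2 and (b).

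In (c), $A\cup x$ is quasi-Lannér, so it is one of the diagrams arising from (1). A non-standard choice of $x$ in it is a node with value $2$ in Table 2. Such nodes occur only for $\tilde B_8,\tilde D_8,\tilde A_7$, which give the three listed pairs. Part (d) follows from (a)–(c) and monotonicity. ∎

## 3. The Gale diagram

Until §7, $\Sigma$ is the diagram of a finite-volume Coxeter polytope with $n+3$ facets, and $n\ge10$.

The linear relations among the nodes form a plane. Hence there are vectors $g(e)\in\mathbb R^2$ such that these relations are $\sum_e\ell(g(e))\,e=0$, with $\ell$ a linear functional. Dually, the relations among the $g(e)$ are $\sum_e(z,e)\,g(e)=0$, with $z\in\mathbb R^{n,1}$. So *the sets $\Sigma\setminus S(z)$, $0\ne z\in K$, are exactly the supports of the nonzero nonnegative relations among the $g(e)$.*

### Pyramids

Suppose $g(x)=0$. Then $\Sigma\setminus x$ is a cusp with three affine components. Deleting one node from each gives an edge of the polytope, whose other endpoint lies on the facet $x$. So the three numbers $F_x^*$ sum to at most $2$.

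The largest component has at least four nodes. By Lemma 1(d), the three numbers are $1,\frac12,\frac12$, and two components are $\tilde A_1$. The third has $n-2\ge8$ nodes, so it is standard $\tilde E_8$ by Lemma 1(c). We obtain the three pyramids.

### Opposite pairs

From now on all $g(e)$ are nonzero. A *half-plane set* is the set of nodes $e$ with $g(e)$ in a given open half-plane whose boundary contains $0$. A set *surrounds* $0$ if it meets every half-plane set; $\Sigma$ itself does. Two nodes are *opposite* if their vectors point in opposite directions.

**Lemma 2** (compare [T1]).

(a) If $x,y$ are opposite, the line through $g(x),g(y)$ contains no other $g(e)$. The two half-plane sets it bounds, called the *sides* of the pair, are orthogonal affine diagrams. In particular, a node is opposite to at most one node.

(b) An affine subdiagram that has fewer than $n$ nodes, or is a half-plane set, is a side of an opposite pair.

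(c) If $T$ surrounds $0$, then $\Sigma\setminus T$ is elliptic, or affine with $n$ nodes.

(d) Half-plane sets are not elliptic, and the minimal ones are critical.

*Proof.* (a) The set $\Sigma\setminus\{x,y\}$ is some $S(z)$ and has $n+1$ nodes. So it has two affine components $A,B$. The relation $\delta_A-\lambda\delta_B=0$, with $\lambda>0$, corresponds to a functional that is positive on $A$, negative on $B$, and zero on $x,y$.

(b) If $|M|<n$, then $S(\delta_M)$ has two components, and its complement is an opposite pair. If $M$ is a half-plane set, the nonnegative relation given by $\delta_M$ is supported in the complementary closed half-plane, hence on its boundary line.

(c) The set $T$ supports a positive relation, and $|T|\ge3$.

(d) A half-plane set $M$ gives a vector $v$ that is both a positive combination of $M$ and a nonnegative combination of $\Sigma\setminus M$. Hence $(v,v)\le0$, and $M$ is not elliptic. If $M$ is minimal, then by (c) each $M\setminus m$ is elliptic, or affine with $n$ nodes. The second alternative would make $M$ quasi-Lannér with $n+1\ge11$ nodes, which is impossible. ∎

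Fix an opposite pair $x,y$ with sides $A,B$, so that $|A|+|B|=n+1\ge11$. Both $x$ and $y$ are joined to both sides. Since $\delta_A$ and $\delta_B$ are proportional,
$$\tau:=\frac{(y,\delta_A)}{(x,\delta_A)}=\frac{(y,\delta_B)}{(x,\delta_B)}. \tag{2}$$
Write $F_x,F_y$ for the functions on $A$, and $G_x,G_y$ for the corresponding functions on $B$. The nodes of $B$ are numbered $b_0,b_1,\dots$ as in Table 2.

After a linear change of coordinates and positive rescalings,
$$g(x)=(-1,0),\quad g(y)=(1,0),\quad g(a)=(\alpha_a,1),\quad g(b)=(\beta_b,-1)$$
for $a\in A$ and $b\in B$. The half-plane sets are $A$, $B$, and, for $t\in\mathbb R$,
$$x\cup\{a:\alpha_a<t\}\cup\{b:\beta_b<-t\},\qquad y\cup\{a:\alpha_a>t\}\cup\{b:\beta_b>-t\}. \tag{3}$$

Call $(a,b)$ an *$x$-vertex*, a *tie*, or a *$y$-vertex* according as $\alpha_a+\beta_b$ is negative, zero, or positive. The ties are exactly the opposite pairs other than $x,y$. Put $\Sigma_x(a,b)=x\cup(A\setminus a)\cup(B\setminus b)$.

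**Lemma 3.** The following statements hold, as do those with $x$ and $y$ exchanged.

(a) At an $x$-vertex, $\Sigma_x(a,b)$ is elliptic or affine.

(b) $(a,b)$ is a $y$-vertex if and only if $F_x(a)+G_x(b)>2$. Consequently
$$F_x(a)+G_x(b)>2\ \Longrightarrow\ F_y(a)+G_y(b)\le2. \tag{4}$$

(c) $(a,b)$ is a tie if and only if $F_x(a)+G_x(b)=2$ and $\Sigma_x(a,b)$ is disconnected.

(d) The sides of a tie are $X\ni x$ and $Y=y\cup A''\cup B''$, where
$$A''=\{a':F_x(a')>F_x(a)\},\qquad B''=\{b':G_x(b')>G_x(b)\}.$$
The set $A''$ is the union of the components of $A\setminus a$ not joined to $x$. The node $y$ is joined to each component of $A''$, and its neighbours in $A$ lie in $A''\cup a$. The same holds for $B''$.

*Proof.* At an $x$-vertex, $\{a,b,y\}$ surrounds $0$. This gives (a).

At a tie, $\Sigma_x(a,b)=X\sqcup(Y\setminus y)$ is semidefinite, singular and disconnected.

At a $y$-vertex there is no nonnegative relation among $g(a),g(b),g(y)$. So no nonzero vector of $K$ is orthogonal to $\Sigma_x(a,b)$, and this diagram is not semidefinite. This proves (b) and (c).

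By (3), $a'\in Y$ exactly when $(a',b)$ is a $y$-vertex. Now (d) follows from (b), because $X$ and $Y$ are connected and orthogonal. ∎

After exchanging $x,y$ or $A,B$ if necessary, every opposite pair is of one of two types.

- **Type I:** $\alpha_{\max}+\beta_{\min}\le0$ and $\alpha_{\min}+\beta_{\max}\le0$.
- **Type II:** $\alpha_{\max}+\beta_{\min}<0<\alpha_{\min}+\beta_{\max}$. Here we call $A$ the *narrow* side and $B$ the *broad* side.

Section 4 treats diagrams with a pair of type I. Section 5 treats those with a pair of type II whose narrow side has at least six nodes. Section 6 shows that there are no others.

## 4. A pair of type I

**Proposition 4.** *If $\Sigma$ has an opposite pair of type I, then $\Sigma$ is in Table 1.*

Assume $|A|\ge|B|$, so that $|A|\ge6$. Write $F=F_x$ and $G=G_x$. Type I gives
$$F^*+\min G\le2,\qquad \min F+G^*\le2. \tag{5}$$
So Lemma 1(c) applies to $(A,x)$.

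If $F(a)=2$, then $G(b)=0$ for some $b$, and $(a,b)$ is a tie. By Lemma 2(a), $F$ therefore takes the value $2$ at most once. The non-standard $\tilde E_7$ would give $G^*\le\frac12$, hence $|B|=2$ and $n=9$. So $(A,x)$ is $\tilde E_8'$, or is standard with $A\neq\tilde D_8$. We number $A$ so that $a_0$ is the only neighbour of $x$.

Put
$$A^+=\{a:F(a)+G^*>2\}=\{a:\alpha_a>-\beta_{\max}\},\qquad L=y\cup A^+ .$$
Since $A^+\ne A$, (3) shows that $L$ is a minimal half-plane set. Hence $L$ is critical. In particular $A^+$ is nonempty, so it contains every node where $F$ is maximal. By Lemma 3(a),
$$y\cup(A\setminus a')\text{ is elliptic for every }a'\in A^+. \tag{6}$$
By Lemmas 2(b) and 3(d), $L$ is affine exactly when there is a tie $(a,b)$ with $G(b)=G^*$.

### Step 1. There is a tie

We may assume that $L$ is Lannér, so $|A^+|\le4$.

Suppose an edge from $x$ to $B$ has weight at least $2\cos(\pi/5)$. Then $G^*>\frac54$. Also $|B|\le3$, since otherwise $G^*\ge4\cos^2(\pi/5)>2$. So $|A|\ge8$, and $A^+\supset\{a:F(a)\ge\frac34\}$ has at least five nodes by Table 2, a contradiction.

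Thus all edges from $x$ to $A\cup B$ have label at most $4$. By (5), a Lannér subdiagram of $A\cup x\cup B$ would meet both $A$ and $B$. It would be a tree with cut node $x$ and no label $5$, and the list of Lannér trees excludes this.

At a $y$-vertex $(a,b)$, the diagram $\Sigma_x(a,b)$ is not semidefinite. It therefore properly contains an affine diagram, which must contain $x$. Lemma 2(b) now gives a tie.

### Step 2. The neighbours of $y$

Let $(a,b)$ be any tie. We first show that $a\ne a_0$.

If $a=a_0$, then $G(b)=2=G^*$ and $L=y\cup(A\setminus a_0)$ is affine. By (6), $F_y(a_0)=2$ and $F_y<2$ elsewhere. Since $a_0$ is special, Lemma 1(c) forces $A=\tilde A_7$ and $y\sim a_4$. Then $\{x,y\}\cup(A\setminus a_2)$ is $\tilde D_8$, which has fewer than $n$ nodes. This contradicts Lemma 2(b), because no half-plane set contains both $x$ and $y$.

Hence $a_0\in X$, and $y$ is not joined to $a_0$. Apply (6) at the nodes where $F$ is maximal. Deleting such a node from $\tilde B_k,\tilde D_k,\tilde E_6,\tilde E_7,\tilde E_8$ leaves $D_k,D_k,E_6,E_7,D_8$ respectively. The elliptic one-node extensions of these diagrams allow only the following edges from $y$ to $A$, apart from a possible edge to $a_1$ in types $\tilde B,\tilde D$.

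| $A$ | Possible edges from $y$ |
|---|---|
| $\tilde B_k$ | any edge to $a_k$; a simple edge to $a_{k-1}$ |
| $\tilde D_k$ | simple edges to $a_{k-1},a_k$ |
| $\tilde E_6$ | simple edges to $a_4,a_6$ |
| $\tilde E_7$ | any edge to $a_6$ |
| $\tilde E_8,\tilde E_8'$ | any edge to $a_7$ |

The edge to $a_1$ does not occur. By Lemma 3(d) it would force $a=a_2$ and a second edge from $y$, to the other component of $A''$. This second edge must end at $a_k$, since $y\cup(A\setminus a_k)$ has no cycle. Then (6) fails at $a_{k-1}$ for $\tilde D_k$, and at $a_1$ for $\tilde B_k$.

### Step 3. The case where $L$ is Lannér

Fix a tie $(a,b)$. Then $G(b)<G^*$, so $a\in A^+$. Lemma 3(c) also gives
$$F(a')+G^*\ne2\quad\text{whenever }A\setminus a'\text{ is disconnected}. \tag{7}$$

**Types $\tilde D_k$ and $\tilde E_6$.** All edges of $L$ are simple, which is impossible.

**Type $\tilde A_k$.** Here $A''=\emptyset$, so $F(a)=F^*$ and $a$ is the only neighbour of $y$ in $A$. By Lemma 1(d), $G^*\ge1$ for $k=5,6$ and $G^*\ge\frac23$ for $k=7$. So both neighbours of $a$ in $A$ lie in $A^+$. Then $L$ is a branched tree, and the edge $ya$ has label $5$. This contradicts (6) at a neighbour of $a$.

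**Types $\tilde E_8$ and $\tilde E_8'$.** If $A^+\ne\{a_7\}$, then $a_8\in A^+$. By connectedness, $L$ is the path $y\,a_7a_6a_5a_8$, with label $5$ on $ya_7$. This contradicts (6) at $a_8$. So $a=a_7$ and
$$2-F(a_7)<G^*\le2-F(a_8).$$
Thus $G^*$ lies in $(1,\frac{10}9]$ or in $(0,\frac29]$, contrary to Lemma 1(a).

**Type $\tilde B_k$.** The diagram $L$ contains a cycle or a weight exceeding $\sqrt2$. So $\{y,a_{k-1},a_k\}$ is not elliptic, and hence $A^+\subset\{a_{k-1},a_k\}$.

Since $a_1\notin A^+$, we have $G^*\le1$, and (7) at $a_4$ gives $G^*<1$. Thus $|B|\le3$ and $k\ge7$. If $k=8$, then $a_6\notin A^+$ and (7) give $G^*<\frac12$, which is impossible.

So $k=7$ and $|B|=3$. As $G(b)\ne\frac14$, we get $a=a_6$ and $G(b)=\frac12$. Hence $B$ is standard $\tilde G_2$ and $b=b_1$. The side $Y$ is the affine path $a_7\,y\,b_2$, whose weights $(p,r)$ are $(\sqrt2,\sqrt2)$, $(1,\sqrt3)$ or $(\sqrt3,1)$. Equation (2) gives
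$$[y,b_1]-[y,a_6]=\tfrac12(\sqrt2\,p-\sqrt3\,r)\in\{-0.22\ldots,\ -0.79\ldots,\ 0.35\ldots\}.$$
This is impossible, since $[y,a_6]\in\{0,1\}$ and every weight is $0$, $1$, or at least $\sqrt2$.

**Type $\tilde E_7$.** Since $L$ is connected with at most five nodes, $a_7\notin A^+$. So $G^*\le\frac98$. Lemma 1(a) and (7) at $a_5$ give $G^*<1$. It follows that $a=a_6$, $B$ is standard $\tilde G_2$, and $b=b_1$.

Now $Y=\{y,b_2\}$, so $[y,b_2]=2$. Put $q=[y,b_1]$. Equation (2) gives $[y,a_6]=2(\sqrt3+q)$. The set $\{a_5,a_6,b_2\}$ surrounds $0$. Its complement is $D_9$ with $y$ attached to the end of the long leg by weight $q$, so $q\le\sqrt2$. Thus $\Sigma=Q_q$.

### Step 4. The case where $L$ is affine

There is a tie $(a,b^*)$ with $G(b^*)=G^*=2-F(a)$ and $L=y\cup A''$. Since $A''\neq\emptyset$, any other maximum of $G$ would also be tied with $a$. So $b^*$ is the unique maximum of $G$. By Lemma 3(d), it is the only neighbour of $y$ in $B$.

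*The side $A$.* Lemma 3(d), Step 2, and the requirement that $y\cup A''$ be affine leave the following possibilities.

- For $\tilde B_k$, $a=a_i$ with $4\le i<k$, and $G^*=2-i/4$. By Lemma 1(d), either $i=4$, or $i=6$, $|B|=2$ and $k=8$. The diagram $L$ is $\tilde A_1,\tilde C_2,\tilde B_3,\tilde F_4$ for $k-i=1,2,3,4$ respectively.
- For $\tilde D_k$, $a=a_i$ with $i\ge4$, and $L$ must be $\tilde A_3$. So $i=k-3$ and $k=7$.
- For $\tilde E_6$, $a=a_1$ and $L=\tilde A_5$.
- For $\tilde E_7$, $(a,L)$ is $(a_1,\tilde B_6)$ or $(a_5,\tilde A_1)$.
- For $\tilde E_8$ and $\tilde E_8'$, $(a,L)$ is $(a_1,\tilde E_7)$ or $(a_3,\tilde B_5)$.

These are the thirteen rows of Table 4. In all of them $G^*\in\{\frac12,1,\frac54,\frac32\}$.

*The side $B$.* We claim that $(B,x)$ is standard if $|B|\ge3$.

Suppose $x$ has two neighbours in $B$. Since $G^*<2$, no $x\cup(B\setminus b)$ contains a cycle. So $B$ is a path and $x$ is joined exactly to its ends. For $\tilde F_4$ and $\tilde G_2$ this gives $G(b_0)\ge2$. For $\tilde C_k$, either $G$ is constant or $G^*\ge2$. All of these are excluded.

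So $x$ has one neighbour $u$, and $G^*=[x,u]^2W(u)$, where $W(u)=\frac23$ or $W(u)\ge1$. The possible values of $G^*$ force $[x,u]=1$. Uniqueness of the maximum and Lemma 1(b),(c) make $u$ special, proving the claim.

For $|B|=2$, write $\tilde A_1(p,q)$ for the case $[x,b_0]=p>q=[x,b_1]$.

By (2), $[y,b^*]=\tau\rho$, where $\rho$ is $-(x,\delta_B)$ divided by the coefficient of $b^*$ in $\delta_B$. Hence $G_y=\tau^2\rho^2\,w(b^*,\cdot)$. Table 2 now gives the complete list of candidates for $B$.

**Table 3.**

| $G^*$ | $B$ | $b^*$ | $\rho$ | Test node: $(G,\ G_y/\tau^2)$ |
|---|---|---|---|---|
| $p^2/2$ | $\tilde A_1(p,q)$, $p\in\{1,\sqrt2,\sqrt3\}$ | $b_1$ | $p+q$ | $b_0$: $(q^2/2,\ \rho^2/2)$ |
| $1$ | $\tilde C_2$ | $b_2$ | $1$ | $b_1$: $(\frac12,\frac12)$ |
| $1$ | $\tilde A_3$ | $b_2$ | $1$ | $b_1$: $(\frac34,\frac34)$ |
| $1$ | $\tilde B_3$ | $b_1$ | $1$ | $b_3$: $(\frac34,\frac34)$ |
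| $1$ | $\tilde F_4$ | $b_4$ | $1/\sqrt2$ | $b_1$: $(\frac12,\frac12)$ |
| $1$ | $\tilde E_8$ | $b_7$ | $1/2$ | |
| $\frac54$ | $\tilde B_5$ | $b_5$ | $1/\sqrt2$ | |
| $\frac32$ | $\tilde C_3$ | $b_3$ | $1$ | $b_2$: $(1,\frac12)$ |
| $\frac32$ | $\tilde A_5$ | $b_3$ | $1$ | $b_2$: $(\frac43,\frac56)$ |
| $\frac32$ | $\tilde B_6$ | $b_6$ | $1/\sqrt2$ | $b_1$: $(1,\frac32)$ |
| $\frac32$ | $\tilde E_7$ | $b_6$ | $1$ | |

For each row of Table 4, take the entries of Table 3 with the same $G^*$ and with $11-|A|\le|B|\le|A|$. Discard those for which the listed test nodes violate (4). Three further observations give the last column.

- In rows 4 and 12, $B=\tilde E_8$ would give the impossible weight $[y,b^*]=1/\sqrt2$.
- In the same rows $F^*=2$, so (5) excludes $\tilde A_1(\sqrt2,1)$.
- In row 1, $B=\tilde F_4$, and $(a_5,b_3)$ is a tie with side $\{y,b_4\}$. So $\tau\rho=2$, which forces $t=0$.

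**Table 4.**

| | $A$ | $a$ | Weights from $y$ | $G^*$ | $\tau$ | Test nodes: $(F,F_y)$ | Remaining $B$, and $\Sigma$ |
|---|---|---|---|---|---|---|---|
| 1 | $\tilde B_5$ | $a_4$ | $a_5$: $2$; $a_4$: $t\in\{0,1\}$ | $1$ | $2\sqrt2+2t$ | | $\tilde F_4$: $P'_{10}$ |
| 2 | $\tilde B_6$ | $a_4$ | $a_6$: $\sqrt2$ | $1$ | $2$ | $a_6$: $(\frac32,0)$ | $\tilde F_4$: $P_{11}$ |
| 3 | $\tilde B_7$ | $a_4$ | $a_6$: $1$ | $1$ | $2$ | $a_7$: $(\frac74,1)$ | none |
| 4 | $\tilde B_8$ | $a_4$ | $a_8$: $1$ | $1$ | $\sqrt2$ | $a_6$: $(\frac32,1)$ | $\tilde A_1(\sqrt2,0)$: $P'_{10}$; $\tilde C_2$: $P_{11}$; $\tilde F_4$: $P_{13}$ |
| 5 | $\tilde B_8$ | $a_6$ | $a_8$: $\sqrt2$ | $\frac12$ | $2$ | | $\tilde A_1(1,0)$: $P_{10}$ |
| 6 | $\tilde D_7$ | $a_4$ | $a_6,a_7$: $1$ | $1$ | $2$ | $a_7$: $(\frac74,1)$ | none |
| 7 | $\tilde E_6$ | $a_1$ | $a_4,a_6$: $1$ | $\frac32$ | $2$ | $a_4$: $(\frac43,\frac43)$ | none |
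| 8 | $\tilde E_7$ | $a_1$ | $a_6$: $\sqrt2$ | $\frac32$ | $\sqrt2$ | $a_5$: $(1,1)$; $a_6$: $(\frac32,0)$ | $\tilde C_3$: $P_{11}$; $\tilde E_7$: $P_{15}$ |
| 9 | $\tilde E_7$ | $a_5$ | $a_6$: $2$ | $1$ | $2$ | $a_6$: $(\frac32,0)$ | $\tilde C_2$: $P_{10}$; $\tilde F_4$: $P_{12}$ |
| 10 | $\tilde E_8$ | $a_1$ | $a_7$: $1$ | $\frac32$ | $2$ | $a_7$: $(1,0)$ | $\tilde A_1(\sqrt3,q)$, $q\le\sqrt2$: $Q_q$; $\tilde C_3$: $P_{12}$; $\tilde B_6$: $P_{15}$; $\tilde E_7$: $P_{16}$ |
| 11 | $\tilde E_8$ | $a_3$ | $a_7$: $\sqrt2$ | $\frac54$ | $2\sqrt2$ | | $\tilde B_5$: $P_{14}$ |
| 12 | $\tilde E_8'$ | $a_1$ | $a_7$: $1$ | $1$ | $\sqrt2$ | $a_8$: $(\frac{16}9,\frac89)$ | $\tilde A_1(\sqrt2,0)$: $P_{10}$; $\tilde C_2$: $P_{11}$; $\tilde F_4$: $P_{13}$ |
| 13 | $\tilde E_8'$ | $a_3$ | $a_7$: $\sqrt2$ | $\frac12$ | $2$ | | $\tilde A_1(1,0)$: $P'_{10}$ |

In each remaining case all weights are determined, since $[x,y]=0$ and $[y,b^*]=\tau\rho$. Reading the labels around the cycle identifies $\Sigma$ as stated. This proves Proposition 4. ∎

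## 5. A pair of type II with a large narrow side

**Proposition 5.** *If $\Sigma$ has a pair of type II whose narrow side has at least six nodes, then $\Sigma$ is $R_{q,s}$ or $P_{13}$.*

*Proof.* Choose $u,v\in B$ with $\beta_u=\beta_{\min}$ and $\beta_v=\beta_{\max}$. Every $(a,u)$ is an $x$-vertex and every $(a,v)$ is a $y$-vertex. So $F_x^*,F_y^*<2$, and both attachments to $A$ are standard. Say $x\sim a_0$ and $y\sim a'$. In particular $\tau=1$.

Each $\{a,u,v\}$ surrounds $0$. Hence $T(a)=\{x,y\}\cup(A\setminus a)$ is elliptic, except that it may be affine if $|B|=2$. In that case $A=\tilde E_8$ and $a'=a_0$.

An edge $xy$ would create a cycle in some $T(a)$, and this cycle is a triangle if $a'=a_0$. So $[x,y]=0$.

If $a'=a_0$, choose $a$ with $F_x(a)\ge1$. The vector $x+y$ has squared length $4$, and its projection to the span of $A\setminus a$ has squared length at least $4$. So $T(a)$ is not elliptic, and therefore $A=\tilde E_8$ and $|B|=2$.

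If $a'\ne a_0$, all $T(a)$ are elliptic. This excludes the following cases.

- $\tilde A_k$ having a node at distance at least $2$ from both $a_0$ and $a'$. Deleting it leaves two branch nodes.
- $\tilde B_k$ or $\tilde D_k$ with $a'=a_1$. Here $T(a_k)\supset\tilde E_6$.
- $\tilde D_7$ with $a'\in\{a_6,a_7\}$. Here $T(a_1)=\tilde E_8$.
- $\tilde E_6$. Deleting the third special node leaves $\tilde E_7$.

Put $\kappa=F_x(a')=F_y(a_0)$. Up to symmetry, the remaining cases are:

| $(A,a')$ | $(\tilde E_8,a_0)$ | $(\tilde D_5,a_5)$ | $(\tilde A_5,a_3),\ (\tilde D_6,a_6),\ (\tilde E_7,a_6)$ |
|---|---|---|---|
| $\kappa$ | $0$ | $\frac54$ | $\frac32$ |

The vector $x-y$ has squared length $4$ and lies in $\delta_A^\perp$. For any $b\in B$, this space is the orthogonal sum of $\mathbb R\delta_A$ and the spans of $A\setminus a'$ and $B\setminus b$. Hence
$$\text{the projection of }x-y\text{ to the span of }B\setminus b\text{ has squared length }4-\kappa. \tag{8}$$
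The projections of $x$ and $y$ have nonnegative inner product, so $G_x+G_y\ge4-\kappa$ on $B$.

**Case $\kappa=0$.** Here $B=\{u,v\}$. The vertices $(a_7,u)$ and $(a_7,v)$ show that $q=[x,v]$ and $s=[y,u]$ are at most $\sqrt2$. By (8), $[x,u]=s+2\sqrt2$ and $[y,v]=q+2\sqrt2$. So $\Sigma=R_{q,s}$.

In the other cases $|B|\ge3$. Put
$$B^y=\{b:\beta_b\ge-\alpha_{\min}\}\ni v,\qquad B^x=\{b:\beta_b\le-\alpha_{\max}\}\ni u.$$
Then $G_y\le2-\kappa$ on $B^y$, and $G_x\le2-\kappa$ on $B^x$. By (3), $M=x\cup(B\setminus B^y)$ is a minimal half-plane set, so it is critical.

**Case $\kappa=\frac54$.** The sets $B^x,B^y$ are disjoint, since $G_x+G_y\ge\frac{11}4$. As $|B|\ge5$, we may assume by symmetry that $|M|\ge4$.

Let $b\in B\setminus B^y$. Some $(a,b)$ is an $x$-vertex, so $G_x(b)<2$ and $G_y(b)>\frac34$. At $a_1$ we have $(F_x,F_y)=(1,\frac54)$, so (4) gives $G_x(b)\le1$, whence $G_y(b)\ge\frac74$. At $a_4$ we have $(F_x,F_y)=(\frac54,1)$, so (4) gives $G_x(b)\le\frac34$.

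In $M$ we therefore have $W(x)\le1/(2-\frac34)=\frac45$. By Lemma 1(b),(d), $M=\Lambda$ with first node $x$. Then the affine diagram $B$ has a label $5$, a contradiction.

**Case $\kappa=\frac32$.** We have $G_x(u)\le\frac12$. Equality would make $\Sigma_x(a',u)$ singular and disconnected, although $(a',u)$ is an $x$-vertex. So $G_x(u)=0$, and $u$ is the only neighbour of $x$ in $B$. Likewise $v$ is the only neighbour of $y$. Now (8) gives
$$G_x(v)=[x,u]^2\,w(u,v)=\tfrac52 .$$

Suppose $B^y=\{v\}$. Then $M$ is a Lannér tree with at least three nodes. Since $w(u,v)$ is rational, so is $[x,u]^2$, and all labels of $M$ lie in $\{3,4,6\}$. So $M$ is a path with labels $(4,6)$, $(6,4)$ or $(6,6)$. These give $G_x(v)=4,3,6$, a contradiction.

Hence $G_y(b)\le\frac12$ for some $b\ne v$. This means that $v$ is a leaf of $B$ and $[y,v]=1$. By symmetry, $u$ is a leaf and $[x,u]=1$. By (2), $u$ and $v$ have equal coefficients in $\delta_B$. Since $w(u,v)=\frac52$, Table 2 gives $B=\tilde D_{10}$ or $B=\tilde C_5$.

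The diagrams $\tilde A_5,\tilde D_6,\tilde E_7$ have nodes with $(F_x,F_y)=(\frac56,\frac43),\ (1,\frac32),\ (\frac78,\frac78)$ respectively. The diagrams $\tilde D_{10},\tilde C_5$ have nodes with $(G_x,G_y)=(\frac54,\frac54),\ (\frac32,1)$ respectively. Only the combination $A=\tilde E_7$, $B=\tilde C_5$ is compatible with (4). This diagram is $P_{13}$. ∎

## 6. There are no other cases

Suppose that every opposite pair, if there is any, is of type II with a narrow side of at most five nodes. We derive a contradiction.

### Reduction to three critical diagrams

For each opposite pair $x,y$, push $g(x)$ and $g(y)$ slightly into the half-plane of the broad side $B$. The new configuration has no opposite pairs. Its half-plane sets are the old ones, with each broad side $B$ replaced by $B\cup\{x,y\}$.

By (3), a half-plane set strictly containing $B$ contains $B\cup x$ or $B\cup y$. These strictly contain $x\cup\{b:\beta_b<\beta_{\max}\}$ and $y\cup\{b:\beta_b>\beta_{\min}\}$ respectively. By the type II inequalities, the last two sets are cut out by lines through no $g(e)$, so they remain half-plane sets.

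Thus every new minimal half-plane set is an old minimal one other than a broad side. By Lemma 2 it is a Lannér diagram or a narrow side, so it has at most five nodes.

A planar configuration that surrounds $0$ and has no opposite pairs splits cyclically into $2k+1\ge3$ nonempty groups. Its minimal half-plane sets are the unions of $k$ consecutive groups [G, §6.3]. Counting gives $k(n+3)\le5(2k+1)$. Since $n+3\ge13$, we get $k=1$. Hence
$$\Sigma=M_1\sqcup M_2\sqcup M_3,\qquad |M_1|=5,\quad 4\le|M_2|\le5,\quad 3\le|M_3|\le5,$$
with each $M_i$ critical. Every narrow side is one of the $M_i$.

A triple $m_1,m_2,m_3$ with $m_i\in M_i$ meets every new half-plane set. If it misses a broad side $B$, it contains both $x$ and $y$. So in the original configuration, such a triple surrounds $0$ or contains an opposite pair.

### An inequality

Any two of the $M_i$ are joined. Otherwise they would span orthogonal non-spacelike vectors. They would then be the two components of a cusp and have $n+1\ge11$ nodes together.

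If $u\in M_i$ is joined to $v\in M_j$, with $i\neq j$, then for all $m_i\in M_i$ and $m_j\in M_j$,
$$w(u,m_i)\,w(v,m_j)\le1,\quad\text{with equality only if }m_i,m_j\text{ are opposite}. \tag{9}$$
This is a form of Vinberg's local determinant argument. The diagram $(M_i\setminus m_i)\cup(M_j\setminus m_j)$ is semidefinite. It is elliptic unless $m_i,m_j$ are opposite, because the third node of the triple can be chosen opposite to neither.

The fundamental weights $\omega_u,\omega_v$ of its two parts are nonnegative combinations of nodes. They have squared lengths $w(u,m_i)$ and $w(v,m_j)$, and $(\omega_u,\omega_v)\le-w(u,m_i)\,w(v,m_j)$. The Cauchy–Schwarz inequality gives (9).

By (9) and Lemma 1(b), a node joined to another $M_j$ has $W\le\frac32$. If $|M_j|\ge4$, it has $W\le\frac54$. Call a node *good* if $W\le\frac54$. The critical diagrams with four or five nodes that have a good node are
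$$\tilde A_3,\ \tilde B_3,\ \tilde A_4,\ \tilde B_4,\ \tilde D_4,\ \tilde F_4,\ \Lambda,\ \text{and the cycles }(3,3,3,4),\ (3,3,3,3,4).$$
In the affine ones, the good nodes are the special nodes.

### The contradiction

Choose one edge between each two of the $M_i$. In each $M_i$, join the two chosen endpoints by a shortest path $\pi_i$. Together these form a cycle. If $|M_i|\ge4$, then $\pi_i$ has a good end.

We claim that no $\pi_i$ contains all of $M_i$. If it does, $M_i$ is a path. For $|M_i|\ge4$ this path is $\tilde F_4$ or $\Lambda$. Its other end then has $W\ge2$, which is impossible.

If $M_3=\pi_3$ has three nodes, both ends are good, so $M_3=\tilde C_2$ and $|M_2|=5$. By Lemma 2(b), $M_3$ is a side of an opposite pair, with $x\in M_1$ and $y\in M_2$. Since $W=1$ on $\tilde C_2$, both $x$ and $y$ are good. The other side is connected, so there is an edge $uv$ with $u\in M_1\setminus x$ and $v\in M_2\setminus y$.

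Thus $M_1$ and $M_2$ each have two good nodes, and so lie among $\tilde A_4,\tilde B_4,\tilde D_4$. In these diagrams $W\ge1$ at a good node, and the maximum is attained twice. By (9), two nodes of $M_1$ are opposite to the same node of $M_2$. This contradicts Lemma 2(a) and proves the claim.

Now choose $m_i\in M_i\setminus\pi_i$. Suppose the triple contains an opposite pair. The cycle avoids this pair and meets both its sides, because the narrow side is one of the $M_i$. This is impossible, since the sides are orthogonal.

So the triple surrounds $0$. By Lemma 2(c), its complement is the cycle itself, of type $\tilde A_{n-1}$. Hence $\pi_1$ is a shortest path in $M_1$ with three simple edges and a good end. In the list above this happens only for $\Lambda$, where the other end of $\pi_1$ has $W\ge2$. This is the required contradiction.

Thus $\Sigma$ is one of the twenty diagrams.

## 7. Existence

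### The pyramids and $R_{q,s}$

We use the upper half-space model. Let $\Delta\subset\mathbb R^8$ be the $\tilde E_8$ simplex with its special vertex at $0$ and the opposite wall at distance $1/\sqrt2$. The squared norms of its vertices are the entries in the last column of Table 2, so $\Delta$ lies in the unit ball. A hemisphere of radius $\sqrt2$ and a vertical wall at distance $h$ from its centre are joined with weight $\sqrt2\,h$.

For the pyramids, take the region over $\Delta\times I\times J$ and above the hemisphere of radius $\sqrt2$ centred at $0$. Here each of $I,J$ is $[0,1/\sqrt2]$ or $[-1/\sqrt2,1/\sqrt2]$.

For $R_{q,s}$, take the region over $\Delta\times[-1-q/\sqrt2,\ 1+s/\sqrt2]$ and above the two hemispheres of radius $\sqrt2$ centred at $(0,\pm1)$.

These regions have the stated diagrams. In each case the closed balls cover the base, so the volume is finite.

### Table 1: the signature

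Each diagram has a decomposition $A\sqcup B\sqcup\{x,y\}$ satisfying (2). The subdiagram $A\cup x\cup(B\setminus b)$ has signature $(n,1)$. Equation (2) supplies a kernel vector $\delta_A-\lambda\delta_B$ of the full Gram matrix.

Each diagram has at least two such decompositions:

- $P_{14}$ and $P_{16}$ have the one in Table 4 and its mirror image;
- $Q_q$ has the one in row 10 and the one in Step 3 of §4;
- every other diagram occurs in at least two rows of Table 4.

The two kernel vectors have different supports. So the Gram matrix has rank $n+1$ and signature $(n,1)$. By [V2, Theorem 2.1], a connected diagram of this signature is the diagram of a polytope in $\mathbb H^n$, unique up to isometry.

### Table 1: finite volume

We use Vinberg's criterion [V1]. Such a polytope has finite volume if both of the following hold.

1. Every affine subdiagram is a component of an orthogonal union of affine subdiagrams of total rank $n-1$.
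2. No nonzero vector of $K$ is orthogonal to a Lannér subdiagram.

The affine subdiagrams can be read off along the cycle. They are exactly the components of the subdiagrams whose types appear in the last column of Table 1. Each of those has rank $n-1$, so condition 1 holds.

The only Lannér subdiagram is the dotted edge of $Q_q$. In the notation of row 10 it is $\{y,b_1\}$. With $\mu=1/(\sqrt3+q)$, the two kernel relations are
$$\delta_A=\mu(b_0+b_1),$$
$$a_2+2a_3+3a_4+4a_5+3a_6+2a_7+2a_8+y=a_0+2x+\sqrt3\,b_0 .$$
They give
$$y+\mu b_1=(\sqrt3-\mu)\,b_0+2x+2(a_0+\dots+a_5)+a_6+a_8 .$$
All coefficients are positive. So a vector of $K$ orthogonal to $y$ and $b_1$ is orthogonal to every node except possibly $a_7$. By the first relation it is also orthogonal to $a_7$, and hence it is zero. This verifies condition 2.

The twenty weighted diagrams are pairwise non-isomorphic, and each determines its polytope up to isometry. The theorem is proved. ∎
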